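\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sG{{\mathcal G}}
\newcommand\sF{{\mathcal F}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Ga{\Gamma}
\newcommand\Si{\Sigma}
\newcommand\g{\gamma}
\newcommand\id{{\bf 1}}
\renewcommand\labelenumi{\rm(\alph{enumi})}

\title{Cubic graphs, spanning forests, and the golden mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimmett and Li proved, for several families of infinite transitive cubic graphs,
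that the connective constant $\mu$ is at least the golden mean $\phi$, and they
gave numerical bounds for graphs of girth $3$ or $4$. We give a short proof of
their theorem. The main step is to show that $\mu\ge\phi$ whenever the girth is
at most $5$, by comparing self-avoiding walks with paths in the wired spanning
forest. The planar case then needs only Euler's formula, and the cases involving
height functions or two ends follow by counting walks that never descend.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Write $\sG_d$ for the class of infinite, connected, simple, vertex-transitive
graphs of degree $d$. For $G\in\sG_d$, the number $\sigma_n$ of $n$-step
self-avoiding walks (SAWs) from a fixed vertex has an exponential growth rate
$\mu=\mu(G)=\lim_n\sigma_n^{1/n}$, the \emph{connective constant} of Hammersley
\cite{Ham}. For the doubly infinite ladder, this is the golden mean
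$\phi=\frac12(1+\sqrt5)$. Grimmett and Li asked whether the ladder is extremal
among cubic graphs.

\begin{question}[\cite{GL-bounds}]\label{qn}
Does every $G\in\sG_3$ satisfy $\mu(G)\ge\phi$?
\end{question}

Our purpose is to give a short proof of the main theorem of their paper
\cite{GL}. Its terms are defined in the sections where they are used.

\begin{theorem}[{\cite[Thm 1.2]{GL}}]\label{thm:main}
\mbox{}

\noindent{\rm A.} A graph $G\in\sG_3$ has $\mu(G)\ge\phi$ in each of the following cases:
\begin{enumerate}
\item $G$ has a transitive graph height function (Theorem \ref{thm:ghf}),
\item $G$ is the three-generator Cayley graph of the Grigorchuk group
(Corollary \ref{cor:grig}),
\item $G$ is topologically locally finite planar (Theorem \ref{thm:planar}),
\item $G$ is a Cayley graph of a finitely presented group with two ends
(Theorem \ref{thm:two}).
\end{enumerate}
In addition, every finitely presented group with infinitely many ends has a
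minimal generator set whose Cayley graph has $\mu\ge\phi$ (Theorem \ref{thm:many}).

\noindent{\rm B.} For $G\in\sG_3$, we have $1.529<\mu<1.770$ if the girth is $3$,
and $1.513<\mu<1.900$ if the girth is $4$.
\end{theorem}

The proof rests on the following strengthening of part B, whose lower bound
appears to be new.

\begin{theorem}\label{thm:girth}
If $G\in\sG_3$ has girth $g\le5$, then $\mu(G)\ge\phi$. Furthermore,
$\mu(G)<1.770$ if $g=3$, and $\mu(G)<1.900$ if $g=4$.
\end{theorem}

Here is the idea. Every component of the wired spanning forest is infinite, so
the probabilities that the various $n$-step SAWs from the root lie in the forest
sum to at least $1$. Each such probability is a Gram determinant. On an
edge-transitive graph we can bound it by symmetry alone, and this forces there to
be many SAWs. When $g\le5$, we reach an edge-transitive graph by contracting the
shortest cycles of $G$.

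Theorem \ref{thm:girth} covers the Grigorchuk group, which has a $4$-cycle, and
all the planar graphs with small faces, which are treated type by type in
\cite{GL}. We therefore need neither Schreier graphs nor a classification of
planar transitive graphs. We also avoid the splitting theorem of Stallings,
normal forms in amalgamated products, and the bound $\mu\ge\sqrt{d-1}$ of
\cite{GL-bounds}. We import three standard properties of the wired spanning
forest (Theorem \ref{thm:wsf}), and the classical description of two-ended groups.
Question \ref{qn} is not settled here for general graphs of girth $6$ or more.

The closest precedent for our method is the work of Hara, Slade, and Sokal
\cite{HSS}, who bounded $\mu(\ZZ^d)$ from below by erasing loops from random
walks. The forest inequality of Section \ref{sec:gen} is a determinantal
counterpart of theirs, and our use of H\"older's inequality plays the role of the
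optimization in \cite[Sect.\ 2.5]{HSS}. The lifting of SAWs through contracted
cycles is the Fisher transformation of \cite{GL-Fisher,GL}. The counting of
non-descending walks, and of left and right turns in the plane, is adapted from
\cite{GL}, where the main ideas for parts (b) and (d) are credited to Malyshev.
Those two parts have since been extended, by Grimmett \cite{Gr} to general
Grigorchuk groups, and by Georgakopoulos and Wendland \cite{GW} to two-ended
transitive graphs.

Sections \ref{sec:def} and \ref{sec:gen} contain the notation and the general
tools. Height functions are treated in Section \ref{sec:ghf}, small girth in
Section \ref{sec:girth}, planar graphs in Section \ref{sec:tlf}, and groups with
more than one end in Section \ref{sec:ends}.

\section{Preliminaries}\label{sec:def}

Throughout, $x=1/\phi=0.618\dots$, so that $x+x^2=1$. Let $\Si_n$ be the set of
$n$-step SAWs from the root of the graph under discussion. The series
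$Z(\zeta)=\sum_n\sigma_n\zeta^n$ has radius of convergence $1/\mu$, so
\[
Z(x)=\infty\quad\text{implies}\quad\mu\ge\phi.
\]
The \emph{weight} of a set of walks is the sum of $x^{|\pi|}$ over its members
$\pi$, where $|\pi|$ is the number of steps.

As in \cite{GL}, a \emph{generator set} $S$ of a group is always finite and
symmetric, with $\id\notin S$. It is \emph{minimal} if none of its proper
(symmetric) subsets generates the group. The Cayley graph joins $\g$ to $\g s$
for $s\in S$, and has degree $|S|$.

Let $H\in\sG_d$. We regard the edges of $H$, arbitrarily oriented, as an
orthonormal basis of a real Hilbert space, and we identify the reversal of $e$
with $-e$. The \emph{star} $\star_v$ is the sum of the $d$ oriented edges leaving
the vertex $v$. Let $P$ be the orthogonal projection onto the closed span of the
stars, and put
\[
K(e,e')=\langle Pe,Pe'\rangle.
\]
The kernel $K$ is invariant under $\Aut(H)$, and
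$\langle Pe,\star_v\rangle=\langle e,\star_v\rangle$ for all $e$ and $v$.

\begin{theorem}[{\cite[Sects 5--7]{BLPS}; see also \cite[Chap.\ 10]{LP}}]\label{thm:wsf}
The wired uniform spanning forest $\sF$ of $H\in\sG_d$ has the following properties.
\begin{enumerate}
\item Almost surely, every vertex lies in an infinite component of $\sF$.
\item Distinct edges $e_1,\dots,e_n$ all lie in $\sF$ with probability
$\det[K(e_i,e_j)]$.
\item Every vertex $v$ has expected degree $2$ in $\sF$. That is, the numbers
$K(e,e)$ sum to $2$ over the edges $e$ leaving $v$.
\end{enumerate}
\end{theorem}

\section{General results}\label{sec:gen}

\subsection{Ascents}
Let $G=(V,E)\in\sG_d$, $h:V\to\RR$, and $\varnothing\ne U\subseteq V$. We call
$h(v)$ the \emph{height} of $v$. An \emph{ascent} from $v\in U$ is a SAW from $v$
that stays at height $h(v)$ until its last step, and then moves to a higher
vertex belonging to $U$.

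\begin{lemma}\label{lem:ascent}
If the ascents from each $v\in U$ have weight at least $1$, then $\mu(G)\ge\phi$.
In particular, $\mu(G)\ge\phi$ if every vertex has one higher neighbour and a
second neighbour that is not lower.
\end{lemma}

\begin{proof}
A concatenation of ascents is a SAW, and the ascents can be recovered by cutting
it after each upward step. For every $k$, the concatenations of $k$ ascents from
a given vertex of $U$ have weight at least $1$. Hence $Z(x)=\infty$. For the
second claim take $U=V$. The ascents from any vertex then have weight at least
$\min\{2x,\,x+x^2\}=1$.
\end{proof}

\subsection{The forest inequality}
Let $H\in\sG_d$. We write a SAW on $H$ as a sequence $\g=(e_1,\dots,e_n)$ of
oriented edges, and put $D(\g)=\det[K(e_i,e_j)]$. By Theorem \ref{thm:wsf}(a,\,b),
\begin{equation}\label{eq:sum}
\sum_{\g\in\Si_n}D(\g)\ge1.
\end{equation}
Let $f(e_1,\dots,e_k,e)$ be the squared distance of $Pe$ from the span of
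$Pe_1,\dots,Pe_k$; when $k=0$, this is $K(e,e)$. The Gram determinant $D(\g)$ is
the product of the numbers $f(e_1,\dots,e_i)\le1$, and $f$ can only increase when
its earlier arguments are dropped. Therefore, for each $k\ge0$,
\begin{equation}\label{eq:prod}
D(\g)\le F(\g):=\prod_{i=k+1}^n f(e_{i-k},\dots,e_i).
\end{equation}

A \emph{successor} of $e$ is any of the $d-1$ edges, other than $-e$, that leave
the head of $e$. Given positive numbers $w(e,e')$, where $e'$ is a successor of
$e$, let $W(\g)=\prod_{i=2}^n w(e_{i-1},e_i)$. If $f\le w$ at every step, then
\eqref{eq:sum}--\eqref{eq:prod} bound $\sum_{\g\in\Si_n}W(\g)$ from below. By the
next lemma, it is enough to have $f\le w$ in an average sense.

\begin{lemma}\label{lem:holder}
Let $k\ge1$ and $p>1$. Suppose that every $k$-step SAW $(e_1,\dots,e_k)$ satisfies
\begin{equation}\label{eq:holder}
\sum_e w(e_k,e)\left(\frac{f(e_1,\dots,e_k,e)}{w(e_k,e)}\right)^p\le1,
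\end{equation}
where $e$ runs over the successors of $e_k$. Then
$\inf_{n\ge k}\sum_{\g\in\Si_n}W(\g)>0$.
\end{lemma}

\begin{proof}
Let $A_n=\sum_{\g\in\Si_n}W(\g)^{1-p}F(\g)^p$ for $n\ge k$. Summing over the last
edge and using \eqref{eq:holder}, we get $A_{n+1}\le A_n$. By
\eqref{eq:sum}--\eqref{eq:prod} and H\"older's inequality,
\[
1\le\sum_{\g\in\Si_n}F(\g)\le\Bigl(\sum_{\g\in\Si_n}W(\g)\Bigr)^{1-1/p}A_k^{1/p}.
\qedhere
\]
\end{proof}

We collect next some standard electrical facts about $K$.

\begin{lemma}\label{lem:K}
Let $H\in\sG_d$.
\begin{enumerate}
\item Every edge satisfies $K(e,e)\ge2/(d+1)$.
\item Let $H$ be edge-transitive, and put $\rho(e,e')=-\frac d2K(e,e')$ for
successors $e'$ of $e$. Then $K(e,e)=2/d$, and
\[
f(e,e')=\frac2d\bigl(1-\rho(e,e')^2\bigr),\qquad
\sum_{e'}\rho(e,e')=\frac d2-1,\qquad \rho(e,e')\le\frac12.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the sum of the edges of a walk from $u$ to $v\ne u$. It has inner
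product $1$ with $\star_u$, $-1$ with $\star_v$, and $0$ with all other stars. So
$R(u,v):=\|P\theta\|^2$ depends only on $u$ and $v$, and
$R(u,v)\ge4/\|\star_u-\star_v\|^2$ by the Cauchy--Schwarz inequality. This lower
bound equals $2/(d+1)$ if $u,v$ are adjacent, and $2/d$ otherwise. Part (a) follows.

In part (b), $K(e,e)=2/d$ by Theorem \ref{thm:wsf}(c), and the formula for $f$
follows. The star at the head of $e$ is $-e+\sum_{e'}e'$, and its inner product
with $Pe$ is $-1$. This gives the sum. Finally, we now have $R(u,v)\ge2/d$ for
all $u\ne v$, whence
$\frac4d(1-\rho(e,e'))=\|P(e+e')\|^2\ge\frac2d$.
\end{proof}

\begin{theorem}\label{thm:degree}
Every $H\in\sG_d$ has $\mu(H)\ge(d+1)/3$. In particular, $\mu(H)>\phi$ if $d\ge4$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:wsf}(c) and Lemma \ref{lem:K}(a), consecutive edges of a SAW satisfy
\[
K(e,e)+K(e',e')\le2-\frac{2(d-2)}{d+1}=\frac6{d+1},
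\]
so that $K(e,e)K(e',e')\le(3/(d+1))^2$. For even $n$, \eqref{eq:prod} with $k=0$
gives $D(\g)\le(3/(d+1))^n$. Now apply \eqref{eq:sum}.
\end{proof}

\section{Transitive graph height functions}\label{sec:ghf}

A \emph{transitive graph height function} on $G$ is a function $h:V\to\ZZ$,
vanishing at the root, with two properties. The differences $h(v)-h(u)$ are
preserved by some vertex-transitive group of automorphisms, and every vertex has
both a higher and a lower neighbour.

\begin{theorem}\label{thm:ghf}
If $G\in\sG_3$ has a transitive graph height function, then $\mu(G)\ge\phi$.
\end{theorem}

\begin{proof}
The three increments of $h$ along the edges leaving a vertex are the same at all
vertices. One is positive and one is negative. Replacing $h$ by $-h$ if
necessary, we may assume that the third is non-negative, and Lemma
\ref{lem:ascent} applies.
\end{proof}

\section{Graphs with girth $3$, $4$, or $5$}\label{sec:girth}

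We begin with the structure of these graphs. The finite analogue of the next
lemma is known \cite{EJS,PV}, and the alternation argument in its proof appears
in \cite{PV}. See \cite[Sect.\ 7]{GL} for infinite graphs with $g=3,4$.

\begin{lemma}\label{lem:structure}
Let $G\in\sG_3$ have girth $g\le5$. Its vertices may be partitioned into
$g$-cycles in such a way that the multigraph $H$ obtained by contracting these
cycles satisfies one of the following.
\begin{enumerate}
\item $H\in\sG_g$ is edge-transitive, and the partition is preserved by $\Aut(G)$.
\item $g=4$, and $H$ is the line $\ZZ$ with every edge doubled.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a two-edge path \emph{covered} if it lies in a $g$-cycle. Every vertex is
the midpoint of the same number $m\in\{1,2,3\}$ of covered paths.

\emph{Suppose $m=3$.} Let $S_k$ be the set of vertices at distance $k$ from the
root. Let $v\in S_k$ with $k\ge2$, and let $t,u,v$ be the last three vertices of
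a geodesic from the root. In a $g$-cycle through $t,u,v$, let $y\ne u$ be adjacent
to $v$, and let $z\ne u$ be adjacent to $t$. Since $g\le5$, the vertices $y,z$ are
equal or adjacent. Hence $y\notin S_{k+1}$, and so $v$ has at most one neighbour
in $S_{k+1}$. If $k\ge4$, this conclusion applies to $t$ also. Then
$z\notin S_{k-1}$, and therefore $y\in S_{k-1}$. Counting the edges between
$S_{k-1}$ and $S_k$, we find $2|S_k|\le|S_{k-1}|$ for $k\ge4$. This is impossible,
since $G$ is infinite.

\emph{Suppose $m=2$.} Each vertex $v$ lies in the same number $N$ of $g$-cycles.
One edge at $v$ lies in all $N$ of them, and each of the other two lies in some
but not all. The edges lying in $N$ such cycles thus form a perfect matching
$v\leftrightarrow v'$, and they occur alternately around every $g$-cycle. So
$g=4$. The other edges form a $2$-regular graph, and each such edge $uv$ lies in
a cycle $u,v,v',u'$. Hence $v\mapsto v'$ is an automorphism of this $2$-regular
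graph, and $V$ is the union of a component $C$ and its image $C'$. As $G$ is
infinite, $C$ is a doubly infinite path. If $C'=C$, the involution $v\mapsto v'$
would reverse an edge of $C$, and $G$ would have a double edge. So $C'\ne C$, and
$G$ is the ladder. Its alternate squares give a partition as in (b).

\emph{Suppose $m=1$.} Two $g$-cycles that meet must coincide, so the $g$-cycles
partition $V$, and $\Aut(G)$ preserves the partition. Shortest cycles have no
chords. Thus $H$ is loopless and $g$-regular, and its oriented edges correspond to
the vertices of $G$, their tails. It follows that $\Aut(G)$ acts transitively on
them. All edges of $H$ then have the same multiplicity, which divides $g$, and
which is less than $g$ because $H$ is infinite. Either the multiplicity is $1$,
giving (a), or it is $2$ and $g=4$, giving (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
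Fix a partition as in Lemma \ref{lem:structure}.

\emph{The upper bounds.} Apart from an initial run within one cycle, and possibly
a final step, a SAW on $G$ is a sequence of blocks. Each block is a step along
the unique edge leaving the current cycle from the current vertex, followed by
between $1$ and $g-1$ steps in one of the two directions around the new cycle.
Hence $Z(\zeta)<\infty$ whenever $2(\zeta^2+\dots+\zeta^g)<1$. The left side is
less than $0.9991$ for $(g,\zeta)=(3,1/1.77)$ and for $(g,\zeta)=(4,1/1.9)$, and
the strict upper bounds follow by continuity.

\emph{The lower bound.} Suppose a walk has arrived at a vertex of a cycle, and is
to leave from another vertex at distance $j$ around that cycle. The two possible
routes, each including the departing step, have total weight
$w_j=x^{j+1}+x^{g-j+1}$. The values are as follows.
\[
\begin{array}{lll}
g=3: & w_1=x^2+x^3=x, & \\
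g=4: & w_1=x^2+x^4=0.52786\dots, & w_2=2x^3=0.47213\dots,\\
g=5: & w_1=x^2+x^5=0.47213\dots, & w_2=x^3+x^4=0.38196\dots.
\end{array}
\]

In case (b) of Lemma \ref{lem:structure}, give the vertices of the $i$th square
height $i$, and let $U$ be the set of vertices with a lower neighbour. Every
square has two upward exits, and at most one of them is opposite a given
$v\in U$. The ascents from $v$ therefore have weight at least
$w_1+w_2=(x+x^2)^2=1$, and Lemma \ref{lem:ascent} applies.

In case (a), let $w(e,e')=w_j$, where $j$ is the distance around their common
cycle between the edges $e,e'$ of $H$. Choosing a route around each intermediate
cycle lifts a SAW $\g$ on $H$ to a set of SAWs on $G$ with weight $xW(\g)$. These
sets are disjoint, and their members start in the root cycle, so
\[
gZ(x)\ge x\sum_{n\ge1}\sum_{\g\in\Si_n}W(\g).
\]
Here $Z$ refers to $G$, while $\Si_n$, $K$, $f$, and $\rho$ refer to $H$. It
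suffices to show that the inner sum is bounded away from $0$ for large $n$. We
use Lemma \ref{lem:K}(b) with $d=g$.

\smallskip\noindent
\textbf{The case $g=5$.} The stabilizer of a pentagon is transitive on its five
vertices, and so induces all its rotations. Hence $\rho(e,e')$ takes a value
$\rho_j$ depending only on $j\in\{1,2\}$. Since $2\rho_1+2\rho_2=\frac32$ and
$\rho_1\le\frac12$, we have $\frac14\le\rho_2\le\frac12$. Thus
$f(e,e')\le\frac25<w_1$ when $j=1$, and $f(e,e')\le\frac38<w_2$ when $j=2$. By
\eqref{eq:prod} with $k=1$ we have $D\le W$, and the claim follows from
\eqref{eq:sum}.

\smallskip\noindent
\textbf{The case $g=4$.} We verify \eqref{eq:holder} with $k=1$ and $p=8$. Given
$e$, let $\alpha$ be the value of $\rho(e,\cdot)$ at the opposite exit of the
square, and let $\beta\le\beta'$ be its values at the two adjacent exits. These
three numbers have sum $1$ and are at most $\frac12$, so they lie in
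$[0,\frac12]$. With $q(t)=(1-t^2)^8$, the left side of \eqref{eq:holder} is
\begin{equation}\label{eq:four}
\frac{w_2}{(2w_2)^8}\,q(\alpha)+\frac{w_1}{(2w_1)^8}\bigl(q(\beta)+q(\beta')\bigr)
\le0.75\,q(\alpha)+0.343\bigl(q(\beta)+q(\beta')\bigr).
\end{equation}
The function $q$ decreases on $[0,1]$, with $q(0.2)<0.722$, $q(0.3)<0.471$, and
$q(0.4)<0.248$. Since $\beta\ge\frac12-\alpha$ and $\beta'\ge\frac12(1-\alpha)$,
we obtain the following bounds, each less than $1$.
\[
\begin{array}{c|c|c}
\text{range of }\alpha & \text{lower bounds for }(\alpha,\beta,\beta')
 & \text{upper bound for \eqref{eq:four}}\\ \hline
{[0,\,0.2]}   & (0,\ 0.3,\ 0.4)   & 0.997\\
{[0.2,\,0.3]} & (0.2,\ 0.2,\ 0.3) & 0.951\\
{[0.3,\,0.5]} & (0.3,\ 0,\ 0.2)   & 0.944
\end{array}
\]

\smallskip\noindent
\textbf{The case $g=3$.} We verify \eqref{eq:holder} with $k=2$ and $p=20$. The
three pairs of edges at a vertex give three values of $\rho$, any two of which sum
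to $\frac12$. So $\rho\equiv\frac14$, and $K=-\frac16$ on consecutive edges of a
SAW. Let $(a,e)$ be a two-step SAW, and let $b,b'$ be the successors of $e$. The
star $b+b'-e$ is orthogonal to $a$, and hence to $Pa$. Therefore
\[
K(a,b)+K(a,b')=K(a,e)=-\tfrac16.
\]
The components of $Pa$ and $Pb$ orthogonal to $Pe$ are $Pa+\frac14Pe$ and
$Pb+\frac14Pe$. Each has squared norm $\frac58$, and their inner product is
$K(a,b)-\frac1{24}$. Write this inner product as $-\frac58\tau$, so that
$|\tau|\le1$, and define $\tau'$ similarly from $b'$. Then
\[
f(a,e,b)=\tfrac58(1-\tau^2),\qquad f(a,e,b')=\tfrac58(1-\tau'^2),\qquad
\tau+\tau'=\tfrac25.
\]
Assume $\tau\le\tau'$. Either $\tau\ge0.1$ and $\tau'\ge0.2$, or else
$\tau'\ge0.3$. The left side of \eqref{eq:holder} is therefore at most
\[
x\Bigl(\frac5{8x}\Bigr)^{20}\max\bigl\{0.99^{20}+0.96^{20},\ 1+0.91^{20}\bigr\}
<0.78\times1.26<1.
\]

In the last two cases, the claim follows from Lemma \ref{lem:holder}.
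\end{proof}

\begin{remark}
The computation for $g=3$, with $w\equiv x$, shows also that $\mu(H)\ge\phi$ for
every edge-transitive $H\in\sG_3$.
\end{remark}

\begin{corollary}\label{cor:grig}
The Cayley graph of the Grigorchuk group with its three generators $a,b,c$ has
$\mu\ge\phi$.
\end{corollary}

\begin{proof}
The group is infinite, $a,b,c$ are distinct involutions, and $bc=cb$ (see
\cite{Grig}). Thus the graph lies in $\sG_3$ and contains the $4$-cycle
$\id,b,bc,c$. Apply Theorem \ref{thm:girth}.
\end{proof}

\section{Transitive TLF-planar graphs}\label{sec:tlf}

A graph is \emph{topologically locally finite planar}, or \emph{TLF-planar}, if it
can be drawn without crossings on a simply connected surface without boundary, in
such a way that the vertices have no accumulation point. For an infinite graph,
the surface is homeomorphic to $\RR^2$, and every cycle encloses finitely many
vertices.

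\begin{theorem}\label{thm:planar}
If $G\in\sG_3$ is TLF-planar, then $\mu(G)\ge\phi$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:girth}, we may assume that $G$ has no cycle of length less
than $6$. After its first step, a non-backtracking walk is specified by its
sequence of turns. We score $+1$ for a right turn and $-1$ for a left turn.

Let $C$ be a cycle, traversed clockwise, with $r$ right turns and $l$ left turns.
The third edge at a vertex of $C$ lies outside $C$ at a right turn, and inside at
a left turn. Consider the finite connected plane graph formed by $C$ and
everything inside it. Let it have $i$ interior vertices, $m$ edges, and $k$
bounded faces. Then $2m=3i+2r+3l$. Also $6k\le2m-r-l$, since the boundary of every
bounded face contains a cycle. By Euler's formula,
\[
6=6(i+r+l)-6m+6k\le6i+5r+5l-4m=r-l.
\]

A non-backtracking walk that is not self-avoiding runs around some cycle, and it
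makes all but one of the turns of that cycle consecutively. The scores of these
turns have a sum of absolute value at least $5$. Hence a walk is self-avoiding if
the partial sums of its scores all lie in $\{-2,\dots,2\}$. When the partial sum
is $\pm1$, three choices for the next two turns respect this constraint, and each
leads back to a partial sum $\pm1$. So $\sigma_{2n+2}\ge3^n$, and
$\mu(G)\ge\sqrt3>\phi$.
\end{proof}

\section{Groups with two or more ends}\label{sec:ends}

Neither of the following theorems requires the group to be finitely presented.

\begin{theorem}\label{thm:two}
Every cubic Cayley graph of a two-ended group $\Ga$ has $\mu\ge\phi$.
\end{theorem}

\begin{proof}
A two-ended group maps onto either $\ZZ$ or the infinite dihedral group
\cite[Thm 5.12]{SW}. Thus $\Ga$ acts on $\RR$ by isometries, with infinite orbits.
Let $S$ be the generator set, with $|S|=3$. For $t\in\RR$, define the height
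$h(\g)=\g(t)$. Then
\[
h(\g s)-h(\g)=\pm\bigl(s(t)-t\bigr),\qquad s\in S,
\]
where the sign is $+$ if and only if $\g$ preserves orientation. Lemma
\ref{lem:ascent} therefore applies if one generator moves $t$ to the right,
another moves it to the left, and the third fixes it. We look for such a $t$.

If some $s\in S$ acts as a non-trivial translation, then $s\ne s^{-1}$, and the
third generator is an involution. Let $t$ be one of its fixed points. Otherwise,
every generator acts trivially or as a reflection, and at least two distinct
centres of reflection occur, since the orbits are infinite. If one generator acts
trivially, let $t$ lie strictly between the two centres. If there are three
distinct centres, let $t$ be the middle one.

In the remaining case, two generators are reflections in the same point $t$, and
the third is a reflection in another point, which we may assume to exceed $t$.
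Let $U$ be the set of elements that reverse orientation. Every edge joins $U$ to
its complement, and every vertex outside $U$ has a higher neighbour. The edges
along which $h$ is constant form a $2$-regular graph, whose components are
infinite paths or even cycles. From $v\in U$, we may take one or three steps in
either direction along its component, and then step upwards. These four ascents
have weight $2x^2+2x^4>1$, and Lemma \ref{lem:ascent} applies once more.
\end{proof}

\begin{theorem}\label{thm:many}
A finitely generated group $\Ga$ with infinitely many ends has a minimal
generator set whose Cayley graph has $\mu>\phi$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:degree}, it is enough to find a minimal generator set with at
least four elements. Note that $\Ga$ is neither cyclic nor generated by two
involutions, since such groups have at most two ends.

Suppose that $\Ga=\langle a,b\rangle$ for some $a,b$. If one of these is an
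involution, say $a$, replace it by $ab$. Neither $b$ nor $ab$ is an involution,
because each generates $\Ga$ together with $a$. We may thus assume that neither
$a$ nor $b$ is an involution, and then $\{a,a^{-1},b,b^{-1}\}$ is a minimal
generator set of size four.

Suppose that no two elements generate $\Ga$. A minimal generator set then either
has at least four elements, or consists of three involutions $a,b,c$. In the
latter case we may assume $ab\ne ba$, since $\Ga$ is infinite. The symmetric set
$\{a,ab,ba,c\}$ has four elements and generates $\Ga$. It is minimal, since each
of its proper symmetric subsets lies in a subgroup generated by two elements.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
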